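\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restateodd}{Theorem \ref{thm:odd}}
\newtheorem*{restatebound}{Theorem \ref{thm:bound}}
\newtheorem*{restateeven}{Theorem \ref{thm:even}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\F}{\widehat{F}}
\newcommand{\nuh}{\hat{\nu}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Shake concordance is not transitive for odd framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
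We show that $r$-shake concordance of knots is not an equivalence relation when $r$ is odd. Two knots can both be $r$-shake concordant to the same torus knot, while the homology class that would carry a shake concordance between them has arbitrarily large minimal genus. For even $r\neq0$, our obstruction gives instead an invariant of shake concordance.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CR}, Cochran and Ray defined shake concordance, a relative form of Akbulut's notion of shake sliceness \cite{Akb}. It relaxes concordance by allowing the annulus between two knots to run over a $2$-handle attached along each of them. We work in the smooth category with oriented knots. We write $X_r(K)$ for the \emph{$r$-trace} of $K$, obtained by attaching an $r$-framed $2$-handle to $B^4$ along $K$.

\begin{definition}\label{def:shake}
For knots $K_0,K_1$ and $r\in\Z$, let
$$W_r(K_0,K_1)=(-X_r(K_0))\,\#\,X_r(K_1),$$
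viewed as $S^3\times[0,1]$ with a $2$-handle attached along each $K_i\times\{i\}$. Let $\alpha$ be the homology class obtained by capping off a cobordism from $K_0$ to $K_1$ with the two cores, and let $g^r(K_0,K_1)$ be the least genus of a connected embedded surface representing $\alpha$. The knots are \emph{$r$-shake concordant} if $g^r(K_0,K_1)=0$.
\end{definition}

Shake concordance lies between two equivalence relations: concordant knots are $r$-shake concordant, and $r$-shake concordant knots have homology cobordant $r$-surgeries \cite{CR}. It is reflexive and symmetric. However, there is no evident way to stack two shake concordances, since each may run many times over the handle of the middle knot. Cochran and Ray characterized shake concordance in terms of satellites, and described the equivalence relation that it \emph{generates}. As far as we know, the question of whether it is itself an equivalence relation has remained open for every $r$.

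In this paper, we show that the answer is no for every odd $r$.

\subsection{Odd framings}
We use the concordance invariants $\tau$, $\nu$ and $\varepsilon$ from knot Floer homology \cite{OStau,OSrat,Hom}, and the combination
$$\nuh(K)=2\tau(K)-\varepsilon(K),$$
which is always odd or zero (compare \cite{BS}). Let $Q$ be the Mazur pattern and $\ol Q$ its mirror. For a pattern $P$, let $P_r^m(K)$ be the result of taking the $r$-twisted satellite $m$ times.

\begin{theorem}\label{thm:odd}
Let $r$ be odd, let $K$ be a knot with $\nuh(K)=r$, and let $m\ge2$. Then $K_+=Q_r^m(K)$ and $K_-=\ol Q_r^{\,m}(K)$ are both $r$-shake concordant to $K$, but
$$g^r(K_-,K_+)\ge 2m-1.$$
In particular, $r$-shake concordance is not transitive for any odd $r$.
\end{theorem}

One can take $K$ to be the torus knot $T_{2,|r|+2}$ if $r>0$, and its mirror if $r<0$. The same examples separate shake concordance from homology cobordism.

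\begin{corollary}\label{cor:hc}
For every odd $r$, the function $g^r$ is unbounded on pairs of knots whose $r$-surgeries are integral homology cobordant.
\end{corollary}

The lower bound comes from the following theorem, in which $\ol K$ denotes the mirror of $K$.

\begin{theorem}\label{thm:bound}
Let $r\neq0$, and suppose that $r\le 2\nu(K_1)-2$ and $-r\le 2\nu(\ol{K_0})-2$. Then
$$g^r(K_0,K_1)\ge \nu(K_1)+\nu(\ol{K_0})-1\ge 1.$$
\end{theorem}

This is a two-knot version of the adjunction inequality of Hayden, Mark and Piccirillo for a single trace \cite{HMP}. It is also close in spirit to an argument of Yasui \cite{Yas}, who played a sphere of square zero in $X\#(-X)$ against the invariants of both orientations of $X$.

The fact that the Mazur pattern can raise $\tau$ while preserving the homology cobordism class of a surgery goes back to Cochran, Franklin, Hedden and Horn \cite{CFHH}, and was applied to shake concordance in \cite{CR}. Raising $\tau$ is not enough for Theorem \ref{thm:bound}, which needs two knots lying on opposite sides of the framing. Our observation is that, at the framing $r=\nuh(K)$, the formula of Levine \cite{Lev} and Bodish \cite{Bod} lets us move $\tau$ arbitrarily far in \emph{both} directions.

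\subsection{Even framings}
We do not decide transitivity for even $r$, and in particular for $r=0$. For even $r\ne 0$, the next theorem shows that Theorem \ref{thm:bound} cannot separate the two ends of a chain of shake concordances.

\begin{theorem}\label{thm:even}
Let $r\neq0$ be even. Then the sign of $\nuh(K)-r$ is an invariant of $r$-shake concordance.
\end{theorem}

On the other hand, our examples show that the most direct way of proving transitivity, by an identity between patterns, fails for every framing (Corollary \ref{cor:patterns}).

\medskip
{\bf Organization of the paper.} In Section \ref{sec:sat}, we construct shake concordances from satellites. In Section \ref{sec:obs}, we prove Theorem \ref{thm:bound} using Heegaard Floer cobordism maps. In Section \ref{sec:odd}, we apply it to iterated Mazur satellites. In Section \ref{sec:even}, we turn to even framings.

\section{Satellites and traces}\label{sec:sat}

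A \emph{pattern} is an oriented knot $P$ in the interior of $S^1\times D^2$. Identify $S^1\times D^2$ with a tubular neighborhood of $K$, preserving orientations, so that $S^1\times\{1\}$ becomes the $r$-framed longitude. The image of $P$ is the \emph{$r$-twisted satellite} $P_r(K)$. We write $P(U)$ for the untwisted satellite of the unknot. The mirror $\ol P$ is the image of $P$ under a reflection of the $D^2$ factor, so that
\begin{equation}\label{eq:mirror}
\text{the mirror of }\ \ol P_r(K)\ \text{ is }\ P_{-r}(\ol K).
\end{equation}

\begin{definition}
A pattern $P$ is \emph{admissible} if it has winding number one and $P(U)$ is slice.
\end{definition}

The Mazur pattern has winding number one and $Q(U)$ is the unknot. Thus $Q$ and $\ol Q$ are admissible. The two results of this section are due to Cochran and Ray \cite{CR} (see also \cite{CFHH}). We include the proofs in the form that we need.

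\begin{lemma}\label{lem:disk}
Let $J$ be obtained from $K$ by a finite sequence of $r$-twisted satellite operations with admissible patterns. View $J$ as a knot in the attaching region of the $2$-handle $h$ of $X_r(K)$. Then $J$ bounds a properly embedded disk $\Delta\subset h$, homologous to the core in $H_2(X_r(K),B^4)$. The union of $B^4$ and a tubular neighborhood of $\Delta$ is $X_r(J)$.
\end{lemma}

\begin{proof}
First let $J=P_r(K)$. The attaching region $S^1\times D^2$ of $h=D^2\times D^2$ is a standard solid torus in $\partial h=S^3$. As a knot in $\partial h$, the pattern $P$ is therefore $P(U)$ up to mirroring, and it bounds a disk $\Delta\subset h$. The attaching map of $h$ takes $P$ to $P_r(K)$.

Since $P$ has winding number one, $\Delta$ is homologous to the core. A tubular neighborhood of $\Delta$ is a $2$-handle attached to $B^4$ along $J$. Its framing is the square of the corresponding class in $H_2(X_r(K))$, which is $r$.

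For a longer sequence, repeat the argument inside this new $2$-handle.
\end{proof}

\begin{proposition}\label{prop:shake}
Let $J$ and $K$ be as in Lemma \ref{lem:disk}. Then $J$ is $r$-shake concordant to $K$, and $S^3_r(J)$ is integral homology cobordant to $S^3_r(K)$.
\end{proposition}

\begin{proof}
In $W_r(K,J)$, take the union of $\Delta$, the annulus $J\times[0,1]$, and the core of the handle attached along $J\times\{1\}$. This is an embedded sphere representing $\alpha$.

For the second claim, push the copy of $X_r(J)$ from Lemma \ref{lem:disk} into the interior of $X_r(K)$, and let $V$ be the closure of its complement. The inclusion of traces is an isomorphism on homology, so $H_*(V,S^3_r(J))=0$ by excision. By duality, $H_*(V,S^3_r(K))=0$ as well.
\end{proof}

\section{An obstruction from cobordism maps}\label{sec:obs}

We use Heegaard Floer homology with coefficients in $\Z/2$. Let $N$ be a compact, oriented, simply connected $4$-manifold with connected boundary. For a Spin$^c$ structure $\ft$ on $N$, let
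$$\F_{N,\ft}:\HF(S^3)\longrightarrow\HF(\partial N)$$
be the map of \cite{OStri} associated to the complement of a ball in $N$.

\subsection{Knot traces}
Fix a generator $\sigma$ of $H_2(X_n(K))$. For each integer $c\equiv n\pmod 2$, there is a unique Spin$^c$ structure $\ft_c$ on $X_n(K)$ with $\langle c_1(\ft_c),\sigma\rangle=c$.

We recall the $\HF$ version of the surgery formula of Ozsv\'ath and Szab\'o \cite{OSint}; see also \cite{HMP}. For $n\neq0$, the group $\HF(S^3_n(K))$ is the homology of the mapping cone of a map
$$D:\bigoplus_{s\in\Z}\widehat A_s\longrightarrow\bigoplus_{s\in\Z}\widehat B_s,$$
whose components are $\hat v_s:\widehat A_s\to\widehat B_s$ and $\hat h_s:\widehat A_s\to\widehat B_{s+n}$. It has the following properties.
\begin{itemize}
\item Each $\widehat B_s$ has homology $\HF(S^3)=\Z/2$. For a suitable sign of $\sigma$, its inclusion in the cone induces $\F_{X_n(K),\ft_{2s-n}}$.
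\item The map $\hat h_s$ is nonzero on homology if and only if $\hat v_{-s}$ is.
\item By definition \cite{OSrat}, $\nu(K)$ is the least $s$ such that $\hat v_s$ is nonzero on homology.
\end{itemize}
The following consequence is part of the analysis of trace maps in \cite{HMP}.

\begin{proposition}\label{prop:nonzero}
Let $n\ne0$ and $c\equiv n\pmod 2$. If $|c|+n\le2\nu(K)-2$, then $\F_{X_n(K),\ft_c}\neq0$.
\end{proposition}

\begin{proof}
The hypothesis does not depend on the sign of $\sigma$. Put $s=(n+c)/2$. Both $s$ and $n-s$ are less than $\nu(K)$. Hence $\hat v_s$ and $\hat h_{s-n}$ vanish on homology. These are the only components of $D$ with target $\widehat B_s$, so the generator of $H_*(\widehat B_s)$ is not in the image of $D_*$. By the long exact sequence of the cone, it is nonzero in $\HF(S^3_n(K))$.
\end{proof}

We also need the product formula for a boundary connected sum of two traces $X$ and $X'$. Under the K\"unneth isomorphism \cite{OSprop}, we have
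\begin{equation}\label{eq:kunneth}
\F_{X\natural X',\,\ft\natural\ft'}=\F_{X,\ft}\otimes\F_{X',\ft'}.
\end{equation}
Indeed, $X\natural X'$ is the trace of a split link. A Heegaard triple for it is the connected sum, at the basepoints, of triples for the two components. The domains counted by $\F$ avoid the basepoint, so the count factors.

\subsection{Surfaces of square zero}
The next lemma is a standard form of the adjunction inequality.

\begin{lemma}\label{lem:adj}
Suppose that $\partial N$ is a rational homology sphere and $\F_{N,\ft}\ne0$. Let $\Sigma$ be a closed, connected, oriented surface of genus $g$ embedded in the interior of $N$, with $[\Sigma]^2=0$. Then
$$|\langle c_1(\ft),[\Sigma]\rangle|\le\max\{2g-2,\,0\}.$$
\end{lemma}

\begin{proof}
Put $c=\langle c_1(\ft),[\Sigma]\rangle$, and suppose that the inequality fails. In particular, $c\neq0$. If $g=0$, add a trivial handle to $\Sigma$. We may thus assume that $g\ge1$ and $|c|>2g-2$.

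Let $Y=\Sigma\times S^1$ be the boundary of a tubular neighborhood $\Sigma\times D^2$. By the three-dimensional adjunction inequality \cite[Theorem 7.1]{OSprop}, we have $HF^+(Y,\ft|_Y)=0$, and hence $\HF(Y,\ft|_Y)=0$.

Remove the ball from the interior of $\Sigma\times D^2$, so that $Y$ divides the cobordism from $S^3$ to $\partial N$ into two connected pieces. The composition law \cite[Theorem 3.4]{OStri} gives
\begin{equation}\label{eq:sum}
\sum_{\ft'}\F_{N,\ft'}=0,
\end{equation}
where $\ft'$ ranges over the Spin$^c$ structures that agree with $\ft$ on both pieces.

Such a structure differs from $\ft$ by the Poincar\'e dual of a class coming from $H_2(Y)$. The map $H_2(Y)\to H_2(N)$ factors through $H_2(\Sigma\times D^2)$, so $\ft'=\ft+k\,\mathrm{PD}[\Sigma]$ for some $k\in\Z$. Then
$$c_1(\ft')^2=c_1(\ft)^2+4kc.$$
Since $\partial N$ is a rational homology sphere, its Floer homology is absolutely graded. By \cite[Theorem 7.1]{OStri}, the degrees of $\F_{N,\ft'}$ and $\F_{N,\ft}$ differ by $kc$. The terms of \eqref{eq:sum} therefore have distinct degrees, and each of them vanishes. This contradicts $\F_{N,\ft}\neq0$.
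\end{proof}

\begin{restatebound}
Let $r\neq0$, and suppose that $r\le 2\nu(K_1)-2$ and $-r\le 2\nu(\ol{K_0})-2$. Then
$$g^r(K_0,K_1)\ge \nu(K_1)+\nu(\ol{K_0})-1\ge 1.$$
\end{restatebound}

\begin{proof}
Adding the hypotheses gives $\nu(K_1)+\nu(\ol{K_0})\ge2$, which is the second inequality.

Let $\Sigma\subset W_r(K_0,K_1)$ be a connected surface of genus $g$ representing $\alpha$. Choose $p\in S^3$ outside both attaching regions. By general position, we may assume that $\Sigma$ misses the arc $\{p\}\times[0,1]$. Removing a neighborhood of this arc, we find $\Sigma$ in
$$N=X_{-r}(\ol{K_0})\,\natural\,X_r(K_1).$$
This manifold is simply connected, and its boundary is a rational homology sphere because $r\neq0$. Choose generators $\sigma_0,\sigma_1$ for the homology of the two summands so that $\alpha=\sigma_0+\sigma_1$. Since $\sigma_0^2=-r$ and $\sigma_1^2=r$, we have $\alpha^2=0$.

The integers
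$$a_0=2\nu(\ol{K_0})-2+r,\qquad a_1=2\nu(K_1)-2-r$$
are nonnegative and have the parity of $r$. Let $\ft$ be the Spin$^c$ structure on $N$ with $\langle c_1(\ft),\sigma_i\rangle=a_i$. By Proposition \ref{prop:nonzero} and \eqref{eq:kunneth}, we have $\F_{N,\ft}\neq0$. If $a_0+a_1>0$, then Lemma \ref{lem:adj} gives
$$2g-2\ge a_0+a_1=2\nu(K_1)+2\nu(\ol{K_0})-4,$$
as required. This covers all odd $r$.

It remains to treat $a_0=a_1=0$, where we must show that $g\neq0$. We use a blow-up argument of Fintushel and Stern \cite{FS}. Suppose that $\Sigma$ is a sphere. Let $N'=N\#\ol{\mathbb{CP}^2}$, with exceptional class $e$, and extend $\ft$ to $\ft'$ with $\langle c_1(\ft'),e\rangle=1$. The blow-up formula \cite[Theorem 3.7]{OStri} gives $\F_{N',\ft'}\neq0$.

For $k\ge1$, tube the exceptional sphere to $k$ parallel copies of $\Sigma$. This gives an embedded sphere of square $-1$ in the class $e_k=e+k\alpha$. Its neighborhood is a punctured $\ol{\mathbb{CP}^2}$, and complex conjugation there yields a diffeomorphism $\rho_k$ of $N'$ which acts on homology by $x\mapsto x+2(x\cdot e_k)e_k$.

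Now let $\beta=\sigma_1-\sigma_0$, so that $\beta^2=0$ and $\beta\cdot\alpha=2r$. Represent $\beta$ by a connected surface $\Sigma'$. The surfaces $\rho_k(\Sigma')$ all have square zero and the same genus, but
$$\langle c_1(\ft'),[\rho_k(\Sigma')]\rangle=\langle c_1(\ft'),\beta+4rk\,e_k\rangle=4rk.$$
For large $k$, this contradicts Lemma \ref{lem:adj}.
\end{proof}

\section{Odd framings}\label{sec:odd}

We recall some facts from \cite{OStau,OSrat,Hom}. The invariants $\tau$ and $\varepsilon\in\{-1,0,1\}$ change sign under mirroring, and hence so does $\nuh$. If $\varepsilon(K)=0$, then $\tau(K)=0$. Moreover,
\begin{equation}\label{eq:nu}
\nu(K)=\begin{cases}\tau(K)+1&\text{if }\varepsilon(K)=-1,\\ \tau(K)&\text{otherwise.}\end{cases}
\end{equation}

We take the chirality of $Q$ used in \cite{Lev}, for which $\tau(Q_0(T_{2,3}))=2$. The following formula was proved by Levine for $n=0$, and by Bodish for all $n$.

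\begin{theorem}[\cite{Lev,Bod}]\label{thm:mazur}
For every knot $J$ and every $n\in\Z$,
$$\tau(Q_n(J))=\begin{cases}\tau(J)+1&\text{if }n<2\tau(J)\text{ or }\varepsilon(J)=-1,\\ \tau(J)&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{lemma}\label{lem:growth}
If $n=\nuh(J)$ is odd, then $\tau(Q_n^m(J))=\tau(J)+m$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Since $n$ is odd, $\varepsilon(J)=\pm1$. If $\varepsilon(J)=1$, then $n=2\tau(J)-1<2\tau(J)$. So in both cases Theorem \ref{thm:mazur} gives $\tau(Q_n(J))=\tau(J)+1$.

Suppose that the claim holds for some $m\ge1$. Then
$$n\le2\tau(J)+1<2\tau(J)+2m=2\tau(Q_n^m(J)),$$
and Theorem \ref{thm:mazur} gives the claim for $m+1$.
\end{proof}

The hypothesis of Lemma \ref{lem:growth} is unchanged when $(J,n)$ is replaced by $(\ol J,-n)$. This symmetry is what makes transitivity fail.

\begin{restateodd}
Let $r$ be odd, let $K$ be a knot with $\nuh(K)=r$, and let $m\ge2$. Then $K_+=Q_r^m(K)$ and $K_-=\ol Q_r^{\,m}(K)$ are both $r$-shake concordant to $K$, but
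$$g^r(K_-,K_+)\ge 2m-1.$$
In particular, $r$-shake concordance is not transitive for any odd $r$.
\end{restateodd}

\begin{proof}
By Proposition \ref{prop:shake}, both knots are $r$-shake concordant to $K$. By \eqref{eq:mirror}, the mirror of $K_-$ is $Q_{-r}^m(\ol K)$. Applying Lemma \ref{lem:growth} to $(K,r)$ and to $(\ol K,-r)$, and using $\nu\ge\tau$, we obtain
$$\nu(K_+)\ge\tau(K)+m,\qquad \nu(\ol{K_-})\ge-\tau(K)+m.$$
Since $|r-2\tau(K)|=1\le2m-2$, it follows that
$$r\le2\nu(K_+)-2,\qquad -r\le2\nu(\ol{K_-})-2.$$
Theorem \ref{thm:bound} now gives $g^r(K_-,K_+)\ge2m-1$.

Finally, for $k\ge1$ the torus knot $T_{2,2k+1}$ has $\tau=k$ and $\varepsilon=1$, so $\nuh=2k-1$. These knots and their mirrors realize every odd value of $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hc}]
By Proposition \ref{prop:shake}, both $S^3_r(K_-)$ and $S^3_r(K_+)$ are homology cobordant to $S^3_r(K)$, and hence to each other. Now let $m$ tend to infinity.
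\end{proof}

\begin{remark}
The bound in Theorem \ref{thm:odd} is within one of the true value. One crossing change in the solid torus turns $Q$ into the core. Thus $K_-$ and $K_+$ are related by $2m$ crossing changes, and $g^r(K_-,K_+)\le2m$.
\end{remark}

\begin{example}\label{eg:trefoil}
Let $T$ be the right-handed trefoil and let $r=1$. In this case a single application of $Q$ is enough. Put
$$J_+=Q_1(T),\qquad J_-=\ol Q_1(\ol Q_1(T)).$$
Both knots are $1$-shake concordant to $T$. By Lemma \ref{lem:growth}, we have $\tau(J_+)=2$ and $\tau(\ol{J_-})=1$. Theorem \ref{thm:bound} then gives $g^1(J_-,J_+)\ge2$.
\end{example}

\section{Even framings}\label{sec:even}

The construction above starts from a knot with $\nuh(K)=r$. For even $r\ne0$ there is no such knot, and a shake concordance cannot jump over the value $r$.

\begin{restateeven}
Let $r\neq0$ be even. Then the sign of $\nuh(K)-r$ is an invariant of $r$-shake concordance.
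\end{restateeven}

\begin{proof}
Let $n\neq0$ be even. We claim that $n<\nuh(J)$ implies $n\le2\nu(J)-2$. If $\varepsilon(J)\neq0$, this holds because $\nuh(J)=2\nu(J)-1$ by \eqref{eq:nu}. If $\varepsilon(J)=0$, then $\nuh(J)=\nu(J)=0$, and $n<0$ implies $n\le-2$.

Since $\nuh$ never equals $r$, two knots with different signs can be labeled so that $\nuh(K_0)<r<\nuh(K_1)$. Apply the claim to $(J,n)=(K_1,r)$ and to $(\ol{K_0},-r)$. This verifies the hypotheses of Theorem \ref{thm:bound}, so $g^r(K_0,K_1)\ge1$.
\end{proof}

Since $\nuh\ge2\nu-1$ for every knot, the hypotheses of Theorem \ref{thm:bound} force $\nuh(K_0)<r<\nuh(K_1)$. For even $r\neq0$, they therefore never hold for two knots joined by a chain of $r$-shake concordances.

We end with a statement that involves no framing. For patterns $P$ and $R$, let $P\circ R$ be the pattern obtained by placing $P$ in a tubular neighborhood of $R$, using the Seifert framing of $R(U)$. If $R$ has winding number one, then $(P\circ R)_r(K)=P_r(R_r(K))$.

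One might try to prove that $P_r(K)$ and $R_r(K)$ are always shake concordant, for admissible $P$ and $R$, by finding admissible patterns $A$ and $B$ with $A\circ P$ concordant to $B\circ R$. Such patterns need not exist.

\begin{corollary}\label{cor:patterns}
There are no admissible patterns $A$ and $B$ such that $A\circ Q$ and $B\circ\ol Q\circ\ol Q$ are concordant in $(S^1\times D^2)\times[0,1]$.
\end{corollary}

\begin{proof}
Suppose that there are. Taking $1$-twisted satellites of the trefoil, we obtain a concordance from $B_1(J_-)$ to $A_1(J_+)$, where $J_\pm$ are the knots of Example \ref{eg:trefoil}. By Lemma \ref{lem:disk}, its two ends bound disks in the two $2$-handles of $W_1(J_-,J_+)$, homologous to the cores. The union of these disks with the concordance is an embedded sphere representing $\alpha$. This contradicts $g^1(J_-,J_+)\ge2$.
\end{proof}

\begin{thebibliography}{99}

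\bibitem{Akb} S. Akbulut, \emph{On 2-dimensional homology classes of 4-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{82} (1977), 99--106.

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021), 1113--1175.

\bibitem{Bod} H. Bodish, \emph{Genus, fiberedness, $\tau$ and $\epsilon$ of satellite knots with $n$-twisted generalized Mazur patterns}, arXiv:2405.08763.

\bibitem{CFHH} T. D. Cochran, B. D. Franklin, M. Hedden and P. D. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2193--2208.

\bibitem{CR} T. D. Cochran and A. Ray, \emph{Shake slice and shake concordant knots}, J. Topol. \textbf{9} (2016), 861--888.

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

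\bibitem{HMP} K. Hayden, T. E. Mark and L. Piccirillo, \emph{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021), 107994.

\bibitem{Hom} J. Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014), 287--326.

\bibitem{Lev} A. S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016), e34.

\bibitem{OStau} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem{OStri} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

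\bibitem{OSint} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Yas} K. Yasui, \emph{Geometrically simply connected 4-manifolds and stable cohomotopy Seiberg--Witten invariants}, Geom. Topol. \textbf{23} (2019), 2685--2697.

\end{thebibliography}
\end{document}
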